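\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\bz}{{\bf 0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{emp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{Generalized BGW tau-function, a trace formula,\\ and $W$-constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
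\maketitle

\begin{abstract}
Fix an integer $r\geq2$. Yang and Zhou proved that the generalized BGW tau-function of the $r$th
Gelfand--Dickey hierarchy obeys $W$-constraints whose $r-1$ constants depend triangularly on the
initial data. We give a short proof of their theorem. The generating series of the constraints is the
trace of an $r\times r$ matrix whose Taylor coefficients are polynomials in the spectral parameter.
The absence of negative powers gives the constraints with zero right-hand side. The constant term
gives the others, with their constants in closed form.
\end{abstract}

\section{Introduction}
Fix an integer $r\geq2$, and write $\p_i=\p/\p t_i$, $x=t_1$, $\p=\p_1$. The Gelfand--Dickey (GD) hierarchy
consists of the equations
\beq\label{GD}
\p_i L=\bigl[(L^{i/r})_+,L\bigr],\qquad L=\p^r+v_1\p^{r-2}+\cdots+v_{r-1},\qquad i\in\NN\backslash r\NN .
\eeq
Put $\bt=(t_i)_{i\in\NN\backslash r\NN}$. A {\it Dubrovin--Zhang type tau-function} of a solution
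$v\in\CC[[\bt]]^{r-1}$ is an invertible series $\tau\in\CC[[\bt]]$ such that
\beq\label{DZ}
\p_i\p_j\log\tau=\Omega_{i,j},\qquad i,j\in\NN\backslash r\NN .
\eeq
Here $\Omega_{i,j}$ is the differential polynomial in $v$ without constant term that satisfies
$\p\,\Omega_{i,j}=\p_j\res_\p L^{i/r}$. The symbols $\res_\p$ and $\res_\lambda$ denote the coefficients
of $\p^{-1}$ and $\lambda^{-1}$.

Given $d_1,\dots,d_{r-1}\in\CC$, the {\it generalized BGW solution} $v_{\rm BGW}$ is the solution
of~\eqref{GD} whose Lax operator at $\bt_{\geq2}=\bz$ is
\beq\label{L0}
L_0=\p^r+\sum_{\alpha=1}^{r-1}\frac{d_\alpha}{(1-x)^{\alpha+1}}\,\p^{r-1-\alpha}.
\eeq
Following Yang and Zhou~\cite{YZ}, the {\it generalized BGW tau-function} $\tau_{\rm BGW}$ is the
Dubrovin--Zhang type tau-function of $v_{\rm BGW}$ normalized by
\beq\label{euler}
\sum_{i\in\NN\backslash r\NN} i\,\tilde t_i\,\p_i\tau_{\rm BGW}=-\frac{d_1}{r}\,\tau_{\rm BGW},
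\qquad \tilde t_i=t_i-\delta_{i,1}.
\eeq
That this normalization is possible will be part of what we prove.

The constraints are built from the vertex operator
\beq\label{XGD}
X_{\rm GD}(\bt;\lambda,\mu)=e^{\sum_{i\in\NN\backslash r\NN}t_i(\mu^i-\lambda^i)}\circ
e^{\sum_{i\in\NN\backslash r\NN}\frac1i(\lambda^{-i}-\mu^{-i})\p_i}
\eeq
by setting\footnote{The factor $1/(\alpha+1)$ is missing from the definition in the Introduction of the
arXiv version of~\cite{YZ}. It is present in Section~4 there, and it is needed for~\eqref{triang}.
Omitting it multiplies $\rho_\alpha$ by $\alpha+1$.}
\beq\label{defW}
W^{\rm red}_{\alpha,q}=\frac1{\alpha+1}\res_\lambda\lambda^{\alpha+(q-\alpha)r}\,
\p_\mu^{\alpha+1}X_{\rm GD}(\tilde\bt;\lambda,\mu)\Big|_{\mu=\lambda}.
\eeq
In particular, $W^{\rm red}_{1,1}=\sum_i i\tilde t_i\p_i$. To describe the constants, write
$(\nu)_m=\nu(\nu-1)\cdots(\nu-m+1)$, and let $\nu_1,\dots,\nu_r$ be the roots, with multiplicity, of the
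indicial polynomial of $L_0$ at $x=1$:
\beq\label{defP}
P(\nu)=(\nu)_r+\sum_{\alpha=1}^{r-1}(-1)^{\alpha+1}d_\alpha\,(\nu)_{r-1-\alpha}.
\eeq
Since $\sum_j\nu_j=r(r-1)/2$, we can define $\rho_1,\rho_2,\dots$ by
\beq\label{defrho}
\frac{\sum_{j=1}^r(1-s)^{\nu_j}}{\sum_{j=1}^r(1-s)^{j-1}}
=1-\sum_{\alpha\geq1}\frac{\rho_\alpha}{\alpha!}\,s^{\alpha+1}.
\eeq

\begin{thm}\label{main}
The tau-function $\tau_{\rm BGW}$ exists, is unique up to a constant factor, and satisfies
\beq\label{Wc}
W^{\rm red}_{\alpha,q}(\tau_{\rm BGW})=(-1)^\alpha\rho_\alpha\,\delta_{\alpha,q}\,\tau_{\rm BGW},
\qquad q\geq\alpha\geq1 .
\eeq
The constants $\rho_\alpha$ are uniquely determined by these equations, and there are polynomials
$\omega_\alpha$ such that
\beq\label{triang}
\rho_\alpha=\frac{d_\alpha}{r}+\omega_\alpha(d_1,\dots,d_{\alpha-1}),\qquad \alpha=1,\dots,r-1 .
\eeq
\end{thm}

The equations~\eqref{Wc} with $\alpha\leq r-1$ are the {\it $W$-constraints of the second kind}. Together
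with~\eqref{triang} they form Theorem~1.1 of~\cite{YZ}. The proof there first establishes~\eqref{euler}. It
then uses the Orlov--Schulman operator and results of~\cite{ASM} to obtain~\eqref{Wc} up to terms independent
of $x$, and controls those terms by a commutation relation. Finally it derives~\eqref{triang} from a
recursion for correlators.

The closest earlier work is that of Bakalov, Horozov and Yakimov~\cite{BHY}. They showed that the
tau-functions of Bessel operators, such as $L_0$, are highest weight vectors for $W_{1+\infty}$. Formula
\eqref{defrho} is their weight formula \cite[Theorem~4]{BHY} in another normalization, and we do not claim it
as new. Their proof uses the Sato Grassmannian, the boson--fermion correspondence, the Kac--Schwarz
criterion~\cite{KS} and, for the weights, the Kac--Radul theory of quasifinite modules~\cite{KR}.
Kac--Schwarz operators are applied to related BGW models in~\cite{A,AD,CGG}. For special values of the
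$d_\alpha$, the constraints are recovered in~\cite{BCGS} from determinantal formulas and loop equations.

What we add is a proof by linear algebra, which needs only Sato's formula and the differential Fay identity.
Rescaling the spectral parameter acts on the wave function and its first $r-1$ derivatives by an $r\times r$
matrix $T$, and the generating series of the constraints is a multiple of $\tr T$; see~\eqref{trace}. The
constraints, their constants and the normalization~\eqref{euler} are all read off from this one identity. No
additional symmetries, Grassmannian or commutation relations enter. Two of the ingredients are borrowed. The
scale-invariant wave function of Lemma~\ref{lem-bessel} is that of~\cite{BHY}. The idea of writing a
Christoffel--Darboux kernel through a fundamental matrix, and summing over sheets to get a trace, comes from
the theory of loop equations for linear systems~\cite{BE,BBE}.

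\paragraph{Organization of the paper.}
Section~\ref{sec2} concerns an arbitrary solution of the GD hierarchy. In Section~\ref{sec3} we construct the
matrix $T$ for $v_{\rm BGW}$. Theorem~\ref{main} is proved in Section~\ref{sec4}, and Section~\ref{sec5} lists
the constants for small~$r$.

\section{Preliminaries}\label{sec2}

Let $v$ be any power series solution of~\eqref{GD}. From here to the end of the proof of Theorem~\ref{main},
$\bt=(t_1,t_2,\dots)$ also includes the times $t_r,t_{2r},\dots$, on which $v$ does not depend. Then $L^{1/r}$
solves the KP hierarchy. Put $\xi(\lambda)=\sum_{i\geq1}t_i\lambda^i$ and
$[\lambda^{-1}]=(\lambda^{-i}/i)_{i\geq1}$. We quote three classical facts; see~\cite{DJKM,Dickey}, or the
summary in \cite[\S1 and \S4]{Dickey95}.

\begin{enumerate}
\item[(a)] There is an operator $\Phi=1+\sum_{m\geq1}\phi_m(\bt)\p^{-m}$ with $L^{1/r}=\Phi\,\p\,\Phi^{-1}$ and
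$\p_i\Phi=-(L^{i/r})_-\Phi$. The wave functions $\psi=\Phi e^{\xi}$ and $\psi^*=(\Phi^*)^{-1}e^{-\xi}$ satisfy
\[
L\psi=\lambda^r\psi,\qquad L^*\psi^*=\lambda^r\psi^*,\qquad \p_i\psi=(L^{i/r})_+\psi,
\]
where $*$ on an operator denotes the formal adjoint. By changing $\Phi$, one can multiply $\psi$ by any
element of $1+\lambda^{-1}\CC[[\lambda^{-1}]]$.

\item[(b)] (Sato's formula.) For each such $\Phi$ there is $\tau\in\CC[[\bt]]$ with $\tau(\bz)=1$ and
\[
\psi=e^{\xi}\,\frac{\tau(\bt-[\lambda^{-1}])}{\tau(\bt)},\qquad
\psi^*=e^{-\xi}\,\frac{\tau(\bt+[\lambda^{-1}])}{\tau(\bt)}.
\]

\item[(c)] (Differential Fay identity.) Let $X$ be the operator~\eqref{XGD} with both sums extended to all
$i\geq1$, and put
\[
Y(\lambda,\mu)=\frac{X(\bt;\lambda,\mu)\tau}{\tau}
=e^{\xi(\mu)-\xi(\lambda)}\,\frac{\tau(\bt+[\lambda^{-1}]-[\mu^{-1}])}{\tau(\bt)}.
\]
Then $\p\,Y(\lambda,\mu)=(\mu-\lambda)\,\psi^*(\lambda)\,\psi(\mu)$.
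\end{enumerate}

The first lemma is also classical. Its only role is to match Sato's $\tau$ with the definition~\eqref{DZ}.

\begin{lem}\label{lem-DZ}
The series $\tau$ in {\rm (b)} satisfies~\eqref{DZ}.
\end{lem}
\begin{prf}
Write $(L^{i/r})_-=\sum_{k\geq1}a_{i,k}L^{-k/r}$. The $a_{i,k}$ are differential polynomials without constant
term, and $a_{i,1}=\res_\p L^{i/r}$. By (a) and (b), the series $h=\p_i\log\tau$ satisfies
$h(\bt)-h(\bt-[\lambda^{-1}])=\sum_k a_{i,k}\lambda^{-k}$. The coefficient of $\lambda^{-j}$ expresses
$\p_jh$ linearly through $a_{i,j}$ and derivatives of $\p_1h,\dots,\p_{j-1}h$. Hence
$\p_1h=\res_\p L^{i/r}$, and by induction $\p_jh$ is a differential polynomial without constant term, the same
for all solutions. Its $x$-derivative is $\p_j\res_\p L^{i/r}$, so it is $\Omega_{i,j}$.
\end{prf}

Let $\vec\psi(\bt;\lambda)$ be the column with entries $\psi,\p\psi,\dots,\p^{r-1}\psi$; these lie in the
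commutative ring $\CC((\lambda^{-1}))[[\bt]]$. Let $\Psi(\bt)$ be the $r\times r$ matrix with columns
$\vec\psi(\bt;\epsilon\lambda)$, where $\epsilon$ runs over the $r$th roots of unity.

\begin{lem}\label{lem-CD}
The matrix $\Psi$ is invertible, and there is a row $\eta(\bt;\lambda)$ such that
\beq\label{CD}
\eta(\lambda)\,\vec\psi(\mu)=\frac{\mu^r-\lambda^r}{r\lambda^{r-1}(\mu-\lambda)}\,Y(\lambda,\mu),
\qquad
\sum_{\epsilon^r=1}\vec\psi(\epsilon\lambda)\,\eta(\epsilon\lambda)=I .
\eeq
\end{lem}
\begin{prf}
Integration by parts gives differential operators $\ell_0,\dots,\ell_{r-1}$ such that
\[
g\,L(f)-L^*(g)\,f=\p\sum_{a=0}^{r-1}\ell_a(g)\,\p^af
\]
for all $f$ and $g$. Take $f=\psi(\mu)$ and $g=\psi^*(\lambda)$, and let $\eta$ have the entries
$\ell_a(\psi^*)/(r\lambda^{r-1})$. By (a) and (c), the two sides of the first identity in~\eqref{CD} have the
same $x$-derivative. Their difference is $e^{\xi(\mu)-\xi(\lambda)}h$ with
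$h\in\CC[[\bt,\lambda^{-1},\mu^{-1}]][\lambda,\mu]$, so $(\p+\mu-\lambda)h=0$. Looking at the highest power of
$\mu$ shows that $h=0$.

Since $Y(\lambda,\lambda)=1$, the first identity gives
$\eta(\epsilon\lambda)\vec\psi(\epsilon'\lambda)=\delta_{\epsilon,\epsilon'}$ for $r$th roots of unity
$\epsilon,\epsilon'$. Thus the square matrix with rows $\eta(\epsilon\lambda)$ is a left inverse of $\Psi$. It
is therefore also a right inverse, which is the second identity.
\end{prf}

\begin{lem}\label{lem-G}
There is an invertible matrix $G(\bt;z)$ over $\CC[z][[\bt]]$ with $G(\bz;z)=I$ and
\beq\label{defG}
\vec\psi(\bt;\lambda)=G(\bt;\lambda^r)\,\vec\psi(\bz;\lambda).
\eeq
Moreover, $G(x,\bz;0)$ is the Wronskian matrix $(\p^af_b)_{a,b=0}^{r-1}$ of a basis $f_0,\dots,f_{r-1}$ of the
kernel of $L|_{\bt_{\geq2}=\bz}$ in $\CC[[x]]$.
\end{lem}
\begin{prf}
Dividing $\p^a\circ(L^{i/r})_+$ on the right by $L-z$ turns (a) into $\p_i\Psi=V_i(\bt;\lambda^r)\Psi$. Here
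$V_i(\bt;z)$ is polynomial in $z$, and $V_1$ is the companion matrix of $L-z$. The matrix
$G=\Psi(\bt)\Psi(\bz)^{-1}$ satisfies $\p_iG=V_iG$ and $G|_{\bt=\bz}=I$. These equations determine its Taylor
coefficients recursively as polynomials in $z=\lambda^r$. Its constant term is $I$, so it is invertible over
$\CC[z][[\bt]]$. The last assertion is the equation $\p G=V_1G$ at $z=0$, $\bt_{\geq2}=\bz$.
\end{prf}

\section{The generalized BGW wave function}\label{sec3}

Now let $v=v_{\rm BGW}$. We use the freedom in (a) to adapt $\psi$ to the scaling symmetry of $L_0$.

\begin{lem}\label{lem-bessel}
The wave function can be chosen so that, for some constants $a_m$,
\beq\label{bessel}
\psi(x,\bz;\lambda)=e^{x\lambda}\Bigl(1+\sum_{m\geq1}\frac{a_m}{(1-x)^m\lambda^m}\Bigr).
\eeq
\end{lem}
\begin{prf}
We have $e^{-x\lambda}\circ L_0\circ e^{x\lambda}=\lambda^r+r\lambda^{r-1}\p+\sum_{j=2}^r\lambda^{r-j}Q_j$,
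where $Q_j$ is a linear combination of the operators $(1-x)^{-l}\p^{j-l}$, $0\leq l\leq j$. So at
$\bt_{\geq2}=\bz$ the equation $L\psi=\lambda^r\psi$ reads
\[
r\,\p\phi_m=-\sum_{j=2}^rQ_j\,\phi_{m+1-j},\qquad \phi_0=1,\quad \phi_k=0\ \text{ for } k<0 .
\]
If $\phi_k$ is a multiple of $(1-x)^{-k}$ for all $k<m$, this gives $\phi_m=a_m(1-x)^{-m}+c$ with a constant
$c$. Multiplying $\psi$ by $1-c\lambda^{-m}$ removes $c$ and leaves the earlier $\phi_k$ unchanged. Do this
for $m=1,2,\dots$; the product of the factors converges in $\CC[[\lambda^{-1}]]$.
\end{prf}

Fix this $\psi$, and let $\tau$ be the series given by (b). Let $s$ be a formal variable and put $u=1-s$.
Identities below are in $\CC((\lambda^{-1}))[[\bt,s]]$.

\begin{prp}\label{prp-T}
There is an $r\times r$ matrix $T(z)$ over $\CC[z][[\bt,s]]$ such that
\beq\label{defT}
e^{s\lambda}\,\vec\psi(\bt;u\lambda)=T(\lambda^r)\,\vec\psi(\bt;\lambda),
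\qquad \tr T(0)=u^{\nu_1}+\cdots+u^{\nu_r}.
\eeq
\end{prp}
\begin{prf}
The substitution $x\mapsto s+ux$ multiplies $1-x$ by $u$. Hence~\eqref{bessel} gives
$e^{s\lambda}\psi(x,\bz;u\lambda)=\psi(s+ux,\bz;\lambda)$. Differentiating up to $r-1$ times at $x=0$ and
using~\eqref{defG}, we get
\[
e^{s\lambda}\,\vec\psi(\bz;u\lambda)=C(\lambda^r)\,\vec\psi(\bz;\lambda),\qquad
C(z):=\diag(1,u,\dots,u^{r-1})\,G(s,\bz;z).
\]
By~\eqref{defG} again, the first identity in~\eqref{defT} holds with
\[
T(z)=G(\bt;u^rz)\,C(z)\,G(\bt;z)^{-1}.
\]
At $z=0$ this is a conjugation, so $\tr T(0)=\tr C(0)$.

By Lemma~\ref{lem-G}, the entries of $C(0)$ are $\p^a\bigl(f_b(s+ux)\bigr)|_{x=0}$, where the $f_b$ form the
basis of $\ker L_0$ with $\p^af_b(0)=\delta_{a,b}$. Put $\theta=(x-1)\p$. Then $f(s+ux)=u^\theta f$ and
$(x-1)^rL_0=P(\theta)$. So $\theta$ preserves $\ker L_0$, and $C(0)$ is the matrix of $u^\theta$ on this space.
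In the variable $\log(1-x)$ the equation $P(\theta)f=0$ has constant coefficients. Therefore the eigenvalues
of $\theta$ on $\ker L_0$, with multiplicity, are $\nu_1,\dots,\nu_r$.
\end{prf}

\section{$W$-constraints of the second kind}\label{sec4}

\begin{prfn}{Theorem~\ref{main}}
Put
\[
F(\lambda)=\frac{X(\tilde\bt;\lambda,u\lambda)\tau}{\tau}=e^{s\lambda}\,Y(\lambda,u\lambda).
\]
The first identities in~\eqref{CD} and~\eqref{defT} give
\[
\frac{1+u+\cdots+u^{r-1}}{r}\,F(\lambda)=\eta(\lambda)\,T(\lambda^r)\,\vec\psi(\lambda).
\]
Replace $\lambda$ by $\epsilon\lambda$ and sum over the $r$th roots of unity. By the second identity
in~\eqref{CD},
\beq\label{trace}
\frac1r\sum_{\epsilon^r=1}F(\epsilon\lambda)=\frac{\tr T(\lambda^r)}{1+u+\cdots+u^{r-1}}.
\eeq

We compare the coefficients of $\lambda^{-kr}$, $k\geq0$, in~\eqref{trace}. For $\alpha\geq0$, let
$W_{\alpha,q}$ be defined by~\eqref{defW} with $X$ in place of $X_{\rm GD}$. By Taylor's formula in
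$\mu-\lambda=-s\lambda$, the coefficient on the left is
\[
\delta_{k,0}-\sum_{\alpha\geq0}\frac{(-1)^\alpha s^{\alpha+1}}{\alpha!}\,
\frac{W_{\alpha,\alpha+k}(\tau)}{\tau}.
\]
The right-hand side has no negative powers of $\lambda$, and by~\eqref{defT} its constant term is the
series~\eqref{defrho}. Hence, with $\rho_0=0$,
\beq\label{Wall}
W_{\alpha,\alpha+k}(\tau)=(-1)^\alpha\rho_\alpha\,\delta_{k,0}\,\tau,\qquad \alpha,k\geq0 .
\eeq
For $k\geq1$ we have $W_{0,k}=\p_{kr}$, so $\tau$ does not depend on $t_r,t_{2r},\dots$. Setting these times to
zero in~\eqref{Wall} gives~\eqref{Wc} for $\tau$. As $\tau\neq0$, no other constants can occur there.

Next we prove~\eqref{triang}. Fix $1\leq\alpha\leq r-1$, and write $A\equiv B$ if
$A-B\in\QQ[d_1,\dots,d_{\alpha-1}]$. By~\eqref{defP}, the coefficient of $\nu^{r-m}$ in $P$ is $\equiv0$ for
$m\leq\alpha$ and $\equiv(-1)^{\alpha+1}d_\alpha$ for $m=\alpha+1$. Newton's identities then give
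\[
\sum_j\nu_j^m\equiv0\quad(m\leq\alpha),\qquad \sum_j\nu_j^{\alpha+1}\equiv(-1)^\alpha(\alpha+1)\,d_\alpha .
\]
So the coefficient of $s^m$ in the numerator of~\eqref{defrho} is $\equiv0$ for $m\leq\alpha$ and
$\equiv-d_\alpha/\alpha!$ for $m=\alpha+1$. The denominator is $r+O(s)$ and has integer coefficients. Thus
$\rho_\alpha\equiv d_\alpha/r$, which is~\eqref{triang}. The quotient~\eqref{defrho} equals $1$ when all
$d_\alpha$ vanish, so $\rho_1=d_1/r$ exactly.

It remains to identify $\tau$. By Lemma~\ref{lem-DZ} it is a Dubrovin--Zhang type tau-function of
$v_{\rm BGW}$, and the case $\alpha=q=1$ of~\eqref{Wc} is~\eqref{euler}. By~\eqref{DZ}, any other such
tau-function has the form $c\,e^{\sum b_it_i}\tau$. This is an eigenvector of $W^{\rm red}_{1,1}$ only if
$\sum ib_i\tilde t_i$ is constant, that is, only if all $b_i$ vanish. So $\tau_{\rm BGW}$ exists and is a
constant multiple of $\tau$.
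\end{prfn}

The converse statement of~\cite{YZ} now follows by the usual uniqueness argument (cf.~\cite{AM,BHY,YZ}). From
now on $\bt=(t_i)_{i\in\NN\backslash r\NN}$ again.

\begin{cor}
For an invertible series $\tau\in\CC[[\bt]]$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\tau$ is a generalized BGW tau-function for some $d_1,\dots,d_{r-1}$;
\item[{\rm (ii)}] $\tau$ satisfies~\eqref{Wc} for $1\leq\alpha\leq r-1$ with some constants
$\rho_1,\dots,\rho_{r-1}$;
\item[{\rm (iii)}] $\tau$ is a Dubrovin--Zhang type tau-function of a solution of~\eqref{GD} and an eigenvector
of $W^{\rm red}_{1,1}$.
\end{enumerate}
\end{cor}
\begin{prf}
Theorem~\ref{main} shows that (i) implies (ii) and (iii).

Assume (ii). By~\eqref{triang}, some $\tau_{\rm BGW}$ has the same constants, and we scale it to agree with
$\tau$ at $\bt=\bz$. Give $t_i$ the weight $i$, and apply the Leibniz rule to
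$X_{\rm GD}(\tilde\bt;\lambda,\mu)=e^{\lambda-\mu}X_{\rm GD}(\bt;\lambda,\mu)$. The term of
$W^{\rm red}_{\alpha,\alpha+k}$ in which $j$ derivatives fall on $e^{\lambda-\mu}$ lowers the weight by $j+kr$.
It vanishes for $j=\alpha+1$ and equals $(-1)^\alpha\p_{\alpha+kr}$ for $j=\alpha$. If
$\tau-\tau_{\rm BGW}$ were nonzero, its component of lowest weight would therefore be killed by every $\p_i$.
This is impossible, since that weight is positive.

Assume (iii). At $\bt_{\geq2}=\bz$, the series $\res_\p L^{\alpha/r}=\p_1\p_\alpha\log\tau$ is then a multiple
of $(1-x)^{-\alpha-1}$, for $1\leq\alpha\leq r-1$. Now $\res_\p L^{\alpha/r}-\frac\alpha rv_\alpha$ is a
differential polynomial in $v_1,\dots,v_{\alpha-1}$, homogeneous of degree $\alpha+1$ when
$\deg\p^kv_\beta=\beta+1+k$. By induction on $\alpha$, the initial data have the form~\eqref{L0}. The last
paragraph of the proof of Theorem~\ref{main} gives (i).
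\end{prf}

\section{Examples}\label{sec5}

We expand~\eqref{defrho} for small $r$.

\begin{emp}
For $r=2$ the roots of $P$ are $\frac12\pm\kappa$, where $\kappa^2=\frac14-d_1$. The series~\eqref{defrho} is
$\cosh(\kappa\log u)/\cosh(\frac12\log u)$, and $\rho_1=d_1/2$.
\end{emp}

\begin{emp}
For $r=3$ we have $P=(\nu)_3+d_1\nu-d_2$, and
\[
\rho_1=\frac{d_1}3,\qquad \rho_2=\frac{d_2+d_1}3 .
\]
\end{emp}

\begin{emp}
For $r=4$ we have $P=(\nu)_4+d_1(\nu)_2-d_2\nu+d_3$, and
\[
\rho_1=\frac{d_1}4,\qquad \rho_2=\frac{d_2}4,\qquad \rho_3=\frac{d_3}4+\frac{3d_2}4-d_1-\frac{d_1^2}8 .
\]
\end{emp}

\begin{rmk}
The value of $\rho_2$ can be checked directly. Let $r\geq3$ and $c_i=\p_i\log\tau_{\rm BGW}|_{\bt=\bz}$.
Evaluating~\eqref{Wc} at $\bt=\bz$ gives $\rho_2=c_2+2c_1$. By~\eqref{euler} we have $c_1=d_1/r$ and
$2c_2=\res_\p L^{2/r}|_{\bt=\bz}=\frac2r\bigl(d_2-(r-2)d_1\bigr)$. Hence
$\rho_2=\bigl(d_2+(4-r)d_1\bigr)/r$, in agreement with the examples. The expressions for $\rho_2$ and $\rho_3$
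printed in Section~5 of the arXiv version of~\cite{YZ} differ from ours; this does not affect the statement of
their theorem.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ASM}
Adler, M., Shiota, T., van Moerbeke, P., A Lax representation for the vertex operator and the central extension.
Comm. Math. Phys.~{\bf 171} (1995), 547--588.

\bibitem{AM}
Adler, M., van Moerbeke, P., A matrix integral solution to two-dimensional $W_p$-gravity.
Comm. Math. Phys.~{\bf 147} (1992), 25--56.

\bibitem{A}
Alexandrov, A., Cut-and-join description of generalized Brezin--Gross--Witten model.
Adv. Theor. Math. Phys.~{\bf 22} (2018), 1347--1399.

\bibitem{AD}
Alexandrov, A., Dhara, S., On higher Br\'ezin--Gross--Witten tau-functions. arXiv:2204.12273.

\bibitem{BHY}
Bakalov, B., Horozov, E., Yakimov, M., Tau-functions as highest weight vectors for $W_{1+\infty}$ algebra.
arXiv:hep-th/9510211.

\bibitem{BBE}
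Berg\`ere, M., Borot, G., Eynard, B., Rational differential systems, loop equations, and application to the
$q$-th reductions of KP. arXiv:1312.4237.

\bibitem{BE}
Berg\`ere, M., Eynard, B., Determinantal formulae and loop equations. arXiv:0901.3273.

\bibitem{BCGS}
Bouchard, V., Chidambaram, N.~K., Giacchetto, A., Shadrin, S., Theta classes: generalized topological
recursion, integrability and $\mathcal{W}$-constraints. arXiv:2505.11291.

\bibitem{CGG}
Chidambaram, N.~K., Garcia-Failde, E., Giacchetto, A., Relations on $\overline{\mathcal{M}}_{g,n}$ and the
negative $r$-spin Witten conjecture. arXiv:2205.15621.

\bibitem{DJKM}
Date, E., Jimbo, M., Kashiwara, M., Miwa, T., Transformation groups for soliton equations. In: Non-linear
integrable systems--Classical theory and quantum theory, World Sci., Singapore, 1983.

\bibitem{Dickey95}
Dickey, L.~A., On additional symmetries of the KP hierarchy and Sato's B\"acklund transformation.
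Comm. Math. Phys.~{\bf 167} (1995), 227--233. arXiv:hep-th/9312015.

\bibitem{Dickey}
Dickey, L.~A., Soliton equations and Hamiltonian systems, 2nd ed. World Sci., 2003.

\bibitem{KR}
Kac, V., Radul, A., Quasifinite highest weight modules over the Lie algebra of differential operators on the
circle. Comm. Math. Phys.~{\bf 157} (1993), 429--457.

\bibitem{KS}
Kac, V., Schwarz, A., Geometric interpretation of the partition function of 2D gravity.
Phys. Lett. B~{\bf 257} (1991), 329--334.

\bibitem{YZ}
Yang, D., Zhou, C., Gelfand--Dickey hierarchy, generalized BGW tau-function, and $W$-constraints.
arXiv:2112.14595.

\end{thebibliography}
\end{document}
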